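\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gf}{\mathfrak f}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ex}{ex}

\title{Zeta functions often fail to determine class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apart from CM fields, almost all pairs of non-isomorphic octic fields with a common zeta function have different class numbers. We prove this, and for every odd prime $\ell$ we find the exact distribution of the class number quotient in a family of pairs of degree $4\ell$ with isomorphic adele rings.
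\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ and $K'$ be \emph{arithmetically equivalent} number fields, so that $\zeta_K=\zeta_{K'}$. They share their signature, discriminant and Galois closure, and their class numbers and regulators satisfy $hR=h'R'$ \cite{Per}. De Smit and Perlis \cite{dSP} found pairs $\Q(\sqrt[8]a)$, $\Q(\sqrt[8]{16a})$ with $h\ne h'$, some of them with isomorphic adele rings. Later work gave bounds for $h/h'$ and further computed examples \cite{BdS,dS01,dS04}, and de Smit \cite{dS98} asked whether every prime can occur in this quotient.

These results leave open whether unequal class numbers are an accident or the rule. In degree $8$ they are the rule.

\begin{theorem}
The number of pairs of non-isomorphic arithmetically equivalent octic fields of absolute discriminant at most $X$ is $\asymp X^{1/2}$. For all but $o(X^{1/2})$ of these pairs, the larger class number divided by the smaller equals $4$ if the fields are totally real, $1$ if they are CM fields, and $2$ otherwise.
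\end{theorem}

The cause is local: typically one of the two fields has many more ramified primes than the other. This cannot happen when the adele rings are isomorphic, and in that situation we find a law of Cohen--Lenstra type.

Let $B/F$ be a biquadratic extension of number fields with intermediate fields $k$, $k'$, $E$, where $k$ and $k'$ are isomorphic over $\Q$. Let $\ell$ be a prime, and let $N/F$ be a dihedral extension of degree $4\ell$ that contains $B$ and is cyclic over $E$. Two non-conjugate reflections have fixed fields $K\supset k$ and $K'\supset k'$. We call $K,K'$ a \emph{dihedral pair}. Put $q=1/\ell$ and $(q)_n=(1-q)(1-q^2)\cdots(1-q^n)$.

\begin{theorem}
Suppose that $F$ is totally real of degree $2u$, that $E$ is totally imaginary, and that $\ell$ is odd and divides neither the class number nor the discriminant of $B$. Consider all $N$ for which $N/B$ is ramified only above primes of $F$ that split in $E$ and do not divide $\ell\disc B$, ordered by the norm of the product of these primes. Then $K$ and $K'$ have isomorphic adele rings, and for $|t|\le u$ the fields $N$ with $h/h'=\ell^t$ have density
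\[
\frac{(q)_\infty\,(q)_{2u}}{(q)_{u+t}\,(q)_{u-t}}
\sum_{\substack{i,j\ge0\\ i-j=t}}\frac{q^{\,i^2-ij+j^2+u(i+j)}}{(q)_i\,(q)_j}.
\]
These densities add up to $1$.
\end{theorem}

Both theorems are unconditional. They do not give the frequency of $h\neq h'$ within the thin family of pure octic fields.

The idea behind Theorem 1 comes from elliptic curves with a $2$-isogeny. In a family of quadratic twists, an Erd\H os--Kac law governs the ratio of the two isogeny Selmer groups; see Xiong and Zaharescu \cite{XZ} and Klagsbrun and Lemke Oliver \cite{KLO}. For Theorem 2 we use Smith's idea \cite{Smi} of varying several primes over a small grid and applying Chebotarev's theorem to one further prime. Koymans and Pagano \cite{KP} applied it to cyclic fields of odd prime degree. We apply it to a matrix of Fox derivatives, which presents the class group as in Morishita's book \cite{Mor}.

\section*{Numerical values}

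Take $F=\Q(\sqrt2)$, $k=\Q(\sqrt[4]2)$, $k'=\Q(i\sqrt[4]2)$ and $E=\Q(\zeta_8)$. These fields have class number $1$ and are ramified only at $2$. Hence Theorem 2 applies for every odd $\ell$, with $u=1$ and with $K$ and $K'$ of degree $4\ell$. Its formula gives the following densities.
\[
\begin{array}{c|ccc}
 & h/h'=1/\ell & h/h'=1 & h/h'=\ell\\ \hline
\ell=3 & 0.0953 & 0.8094 & 0.0953\\
\ell=5 & 0.0381 & 0.9238 & 0.0381\\
\ell=7 & 0.0199 & 0.9601 & 0.0199
\end{array}
\]

\section*{Dihedral pairs}

Write $\Gal(N/F)=\langle r,s\rangle$, with $r$ a rotation of order $2\ell$, and put $s'=sr$ and $z=r^\ell$. We take $K=N^{s}$ and $K'=N^{s'}$. These fields correspond to the vertices and the edges of a regular $2\ell$-gon. The map that sends an edge to the sum of its ends is multiplication by $1+r$ on $\Z[r]/(r^{2\ell}-1)$.

Over $\Z[1/\ell]$, each of the two permutation modules is the sum of its $r^2$-invariants and a complement. The invariants are the permutation modules of $k$ and $k'$. Our map identifies the complements, since $1+r$ is invertible modulo $1+r^2+\dots+r^{2\ell-2}$. Therefore $\zeta_K\zeta_{k'}=\zeta_{K'}\zeta_k$. An isomorphism of permutation modules over $\Z_p$ also induces an isomorphism between the corresponding sums of $p$-class groups \cite{Bol}. As $k\cong k'$, the fields $K$ and $K'$ are arithmetically equivalent, and $h/h'$ is a power of $\ell$.

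\section*{Random ideals}

Let $\cP$ be a set of primes of $F$ that is, up to finitely many primes, a finite disjoint union of Chebotarev classes, called \emph{types}. We give a squarefree product $\gf$ of $\omega(\gf)$ primes from $\cP$ the weight $(\ell-1)^{\omega(\gf)}$, and we consider those with $\Nm\gf\le X$. Put $\lambda=\log\log X$. A prime is \emph{small} if its norm is at most $\exp(\lambda^3)$, and \emph{large} otherwise. Cut the range of large norms into intervals $(x,(1+\lambda^{-2})x]$. Such an interval is \emph{low} if $\log x\le(\log X)^{1/4}$, and \emph{high} if $\log x\ge(\log X)^{3/4}$.

A \emph{box} is a set of products $\ga\gp_1\cdots\gp_n$. Here $\ga$ is a fixed product of small primes, and $\gp_i$ runs over the set $Y_i$ of all primes of degree one of a given type with norm in a given interval. The intervals increase strictly with $i$. Boxes are disjoint, and $\#Y_i\asymp x/(\lambda^2\log x)$.

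Almost all $\gf$ lie in boxes that are contained in the range $\Nm\gf\le X$ and satisfy
\begin{equation}\label{box}
\omega(\ga)\le\lambda^{1/4},\quad n\ll\lambda,\quad
\text{each type has $\gg\lambda$ low and $\gg\lambda$ high indices.}
\end{equation}
This is standard. The total weight is asymptotic to $cX(\log X)^{\gamma-1}$ by the Selberg--Delange method, with $\gamma=1$ or $1/2$ in our two applications. Tur\'an's second moment argument gives \eqref{box}. The multiples of large primes of degree above one, and of pairs of primes from one interval, have negligible weight. A box with $n\ll\lambda$ that crosses $X$ consists of ideals of norm $(1+o(1))X$.

From now on probabilities refer to a uniformly chosen element of such a box. Limits are for $X\to\infty$, uniformly in the box.

\begin{lemma}\label{indep}
Fix a number field $L\supset F$, a modulus $\gm$ of $L$, and an integer $b$. For $i$ in some set of indices, let each $\gp\in Y_i$ be given a prime $\tilde\gp$ of $L$ above it of the same norm, and a label with $e^{O(\lambda)}$ possible values. For $i<j$ let $e_{ij}\colon Y_i\times Y_j\to\F_\ell^b$ be a map. Suppose that each non-trivial character of $e_{ij}(\gp,\gq)$ has the form $\chi_\gp(\tilde\gq)$, where $\chi_\gp$ is a ray class character of $L$ modulo $p\gm$ that is ramified above $p=\Nm\gp$. Then, up to $o(1)$ in total variation, the $e_{ij}$ are uniformly distributed and independent of each other and of the labels.
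\end{lemma}

\begin{proof}
We use a bilinear estimate of a kind that goes back to Heilbronn. Let $\Sigma=\sum a_\gp b_\gq\chi_\gp(\tilde\gq)$, where $|a_\gp|,|b_\gq|\le1$, $\Nm\gp\le x$, $\Nm\gq\le y$ and $x\le y$. H\"older's inequality and duality give, for fixed $\nu$,
\[
|\Sigma|^{2\nu}\ll x^{2\nu-1}y^\nu\max_\gp\sum_{\gp'}\Bigl|\sum_{\Nm\mathfrak b\le y^\nu}\chi_\gp\bar\chi_{\gp'}(\mathfrak b)\Bigr|.
\]
If $\Nm\gp\ne\Nm\gp'$, the character is non-trivial, and the inner sum is $\ll x^{O(1)}y^{\nu(1-c)}$, with exponents $O(1)$ and $c>0$ depending only on $L$. For large $\nu$ we get $\Sigma\ll x^{1-1/(2\nu)}y$.

Now multiply a non-trivial character of $(e_{ij})_{i<j}$ by the indicator function of one set of labels. Fixing all but two primes, we see that the mean of the product is $\ll\exp(-c'\lambda^3)$. There are only $\exp(O(\lambda^2))$ such products, so Fourier inversion gives the lemma.
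\end{proof}

\section*{Octic fields}

In this section $\ell=2$.

\begin{proposition}
Fix $B/F$ for which some $N$ exists, and order the fields $N$ by the discriminant of $K$. Let $m$ be the unit rank of $K$ minus that of $k$. Then $h/h'=2^{\pm m/2}$ for almost all $N$.
\end{proposition}

\begin{proof}
If $k(\sqrt\gamma)$, $k'(\sqrt{\gamma'})$ is one dihedral pair, then the others are $K=k(\sqrt{\beta\gamma})$, $K'=k'(\sqrt{\beta\gamma'})$ with $\beta\in F^*/F^{*2}$. Choose a finite set $S$ of places of $F$, containing those above $2$ and $\infty$ and those ramified in $B$, such that $\gamma$ and $\gamma'$ are $S$-units and the $S$-integers form a principal ideal domain. Choose a generator $\varpi_\gp$ of each $\gp\notin S$. Then $\beta=\beta_0\prod_{\gp\mid\gf}\varpi_\gp$, with $\gf$ squarefree and finitely many choices for $\beta_0$, and $|\disc K|\asymp\Nm\gf^2$. We fix $\beta_0$ and let $\gf$ vary. The types are the four Frobenius classes in $B/F$.

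By the Erd\H os--Kac theorem, for almost all $\gf$ the numbers of prime factors that split in $k$ and in $k'$ differ by more than $\lambda^{1/3}$. By symmetry we suppose that the first number is the larger, and we show that then $h/h'=2^{m/2}$ almost always.

A unit of $k$ that is the norm of a unit of $K$ is a square modulo all primes above $\gf$. A non-square unit is a non-residue at a set of primes of positive density, so for almost all $\gf$ it is not such a norm. Thus almost always $\cO_K^*=\cO_k^*W$, where $W$ is the group of units of $K$ with norm $1$ to $k$. Likewise $\cO_{K'}^*=\cO_{k'}^*W'$.

Give the units of $N$ the inner product $\sum_{\iota\colon N\to\mathbb C}\log|\iota x|\log|\iota y|$. The two decompositions are then orthogonal. As $k\cong k'$, and $K$ and $K'$ have the same signature, we find
\[
h/h'=R'/R=\operatorname{covol}(W')/\operatorname{covol}(W).
\]
Define $\varphi\colon W\to W'$ by $\varphi(x)=x\,s'(x)$. The vectors $x$ and $s'(x)=r^{-1}(x)$ are orthogonal, since $r^2$ inverts $x$. So $\varphi$ multiplies lengths by $\sqrt2$, and it suffices to show that $W'=\pm\varphi(W)$.

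Write $v\in W'$ as $y/z(y)$ with $y\in K'$, and put $\xi=\Nm_{K'/F}(y)$. If $\xi=w^2$ with $w\in F$, then $x=y\,s(y)/w$ lies in $K$ and satisfies
\[
x\,z(x)=1,\qquad x\,s'(x)=v,\qquad x^2=v\,s(v),
\]
so $v\in\varphi(W)$. For $v=-1$ the element $\xi$ is a non-square with $F(\sqrt\xi)=k$. It therefore suffices to show that, for almost all $\gf$, every $\xi$ is a square in $k$.

The ideal $(y)$ is invariant under $z$. Hence, outside $S$, the valuation of $\xi$ can be odd only at primes dividing $\gf$, and these must split in $k'$. Modulo squares we have $\xi=\xi_0\prod_{i\in I}\varpi_{\gp_i}$. Here $\xi_0$ is one of $O(2^{\lambda^{1/4}})$ elements supported on $S$ and $\ga$, and $I$ is a set of indices that split in $k'$.

Each $\gp_j$ that splits in $k$ imposes a condition on $\xi$. If it is inert in $k'$, then $K'\otimes F_{\gp_j}$ is the biquadratic extension of $F_{\gp_j}$, so $\xi$ is a square at $\gp_j$. If it splits in $k'$, then $K'\otimes F_{\gp_j}$ is a product of two copies of $F_{\gp_j}(\sqrt{\beta\gamma'})$, so the Hilbert symbol $(\xi,\beta\gamma')_{\gp_j}$ is trivial.

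Apply Lemma \ref{indep} to the quadratic residue symbols $(-1)^{e_{ij}}=(\varpi_{\gp_i}/\gp_j)$ for $i<j$, and put $e_{ji}=e_{ij}$. We label $\gp$ by the square classes of $\varpi_\gp$ at $S$, and by the residue symbols at $\gp$ of all $\xi_0$ and, if $\gp$ splits in $B$, of $\gamma'$. By quadratic reciprocity, the condition at $\gp_j$ prescribes in terms of the labels the value of
\[
\sum_{i\in I}e_{ij}\quad\text{if }j\notin I,\qquad\qquad\sum_{i\notin I}e_{ij}\quad\text{if }j\in I.
\]
For $I\neq\emptyset$ these are vertex sums in a connected bipartite graph. The only linear relation among such sums involves all vertices, and some index is inert in $k$. So our conditions are independent. If $n_k$ and $n_{k'}$ count the indices that split in $k$ and $k'$, then a solution with $I\ne\emptyset$ exists with probability $O(2^{\lambda^{1/4}+n_{k'}-n_k})+o(1)=o(1)$.

For $I=\emptyset$ we need the prime ideal theorem in high intervals, for quadratic characters whose conductors have norm below $\exp(\lambda^4)$. By the Landau--Page theorem at most one of these has a real zero above $1-c\lambda^{-4}$. If its conductor has norm below $\log X$, then Siegel's theorem keeps the zero below $1-(\log X)^{-1/2}$, which is enough. Otherwise we discard the $o(X)$ ideals $\gf$ divisible by the part of that conductor outside $S$.

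Now suppose that $\xi_0$ is not a square in $k$. At each high index that splits in $k$ but not in $k'$, it is a residue with probability at most $\frac12+o(1)$. There are $\gg\lambda$ such indices and only $O(2^{\lambda^{1/4}})$ choices for $\xi_0$. So with probability $1-o(1)$ no such $\xi_0$ is a solution.
\end{proof}

We now prove Theorem 1. Bosma and de Smit \cite{BdS} have listed the triples $(G,H,H')$ of Galois groups that belong to non-isomorphic arithmetically equivalent fields of degree at most $15$. In degree $8$ there are two. In the first, $G$ is the group of affine permutations of $\Z/8\Z$. In the second, $G$ is $\mathrm{GL}_2(\F_3)$, acting on the non-zero vectors.

The first triple is that of $K=\Q(\alpha)$ and $K'=\Q((1+i)\alpha)$ with $\alpha^8=-15$. This is a dihedral pair, with $F=\Q(\alpha^4)$, $k=\Q(\alpha^2)$, $k'=\Q(i\alpha^2)$ and $N=\Q(\alpha,i)$. Hence every pair with this triple is a dihedral pair, and $k$ corresponds to $\Z/4\Z$.

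The number of fixed points of an affine map on $\Z/8\Z$, minus the number on $\Z/4\Z$, is $4$ for the identity, $-4$ for the central element $x\mapsto x+4$, and $0$ otherwise. Applying this to complex conjugation, we get $m=4$ for totally real fields, $m=0$ for CM fields, and $m=2$ otherwise. The twists of the pair just written down have $m=2$, so by the proposition almost all of them consist of non-isomorphic fields. This gives $\gg X^{1/2}$ pairs.

To sum over all $B$ we need a uniform upper bound. Let $g$ be the product of the odd primes ramified in $k$, and let $\gf$ be the product of the primes of $F$ that ramify in $N$ and do not divide $2g$. An affine map that is non-trivial on $\Z/4\Z$ has at most two fixed points on $\Z/8\Z$, hence at most five cycles. It follows that $|\disc K|\ge g^3\Nm\gf^2$.

By genus theory for $F$, there are $O(g^\epsilon)$ choices of $k$ for given $g$, and $O(g^\epsilon)$ choices of $\beta$ for given $k$ and $\gf$. The quadratic field $F$ has $O(y\log 2g)$ ideals of norm at most $y$. So each $g$ contributes $O(X^{1/2}g^{-3/2+3\epsilon})$ pairs. The sum over $g$ converges, and the proposition gives Theorem 1 for the first triple by dominated convergence.

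The second triple contributes only $O(X^{0.43})$ pairs. The quotient $S_3$ of $G$ defines a cubic field $k_3$ of discriminant $df^2$, with $d$ fundamental. Let $g$ be the product of the primes greater than $3$ that ramify in $K$ but not in $k_3$. A matrix of determinant $-1$ has at most five cycles on the eight vectors, and any other non-trivial matrix has at most four. Hence $|\disc K|\gg|d|^3f^4g^4$.

The Galois closure of $K$ is determined by a quadratic extension of $k_3$ and a quadratic twist over $\Q$, both unramified outside $6dfg$. For given $k_3$ and $g$ there are thus $\ll X^\epsilon\,\#\Cl(k_3)[2]$ pairs, and $\#\Cl(k_3)[2]\ll|df^2|^{0.28}$ by \cite{BSTTTZ}. For given $d$ and $f$ there are $\ll f^\epsilon\,\#\Cl(\Q(\sqrt d))[3]$ fields $k_3$, and the last factor is bounded on average \cite{DH}. The total is
\[
\ll X^{2\epsilon}\sum_{f,g}f^{0.56}\bigl(X/f^4g^4\bigr)^{1.28/3}\ll X^{0.43}.
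\]
This completes the proof of Theorem 1.

\section*{Adele rings}

From now on we assume the hypotheses of Theorem 2. The Galois sets of $K\times k'$ and $K'\times k$ have the same character. They are therefore isomorphic over every cyclic subgroup. They are also isomorphic over the Sylow $2$-subgroup $\langle z,s\rangle$, which has no fixed point on either.

A prime that splits in $E$ has a cyclic decomposition group. The decomposition group of any other prime contains a reflection. If it also contained the rotations of order $\ell$, these would be commutators and would lie in the inertia group, which we have excluded. So it is a $2$-group. Hence $K\times k'$ and $K'\times k$ are isomorphic over every $\Q_p$ and over $\mathbb R$. Cancelling $k\cong k'$, we see that $K$ and $K'$ have isomorphic adele rings.

Put $\Delta=\Gal(B/F)\cong\langle z,s\rangle$, and let $\chi$, $\chi'$, $\chi_E$ be the characters belonging to $k$, $k'$, $E$. A superscript minus denotes the part of a module on which $z$ acts as $-1$. Each real place of $F$ splits in exactly one of $k$ and $k'$, so $u$ of them split in each. The eigenspaces of $U=\cO_B^*/\ell$ for our three characters thus have dimensions $u$, $u$, $0$. Choose units $\eta_1,\dots,\eta_u$ that generate $U^-$ as a $\Delta$-module.

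Let $\cP$ be the set of primes allowed in Theorem 2 whose norm is $1$ modulo $\ell$. It has two types: a prime is \emph{active} if it splits completely in $B$, and \emph{passive} otherwise. By class field theory, each $\gp\in\cP$ has a Galois character $\psi_\gp$ of $E$ with values in $\F_\ell$, unique up to a scalar, that is negated by $\Gal(E/F)$ and ramified exactly above $\gp$. Up to scalars, the fields $N$ correspond to the sums
\[
\psi=\sum_{\gp\mid\gf}a_\gp\psi_\gp,\qquad a_\gp\in\F_\ell^*.
\]
So we may work in one box, with a fixed coefficient for each small prime and for each index.

Let $T\subset\cP$ be a finite set that contains all primes of the box and is so large that $U$ injects into $\bigoplus_{\gP\mid T}(\cO_B/\gP)^*/\ell$. Let $P$ be the Galois group of the maximal pro-$\ell$ extension of $B$ unramified outside $T$. By the Schur--Zassenhaus theorem we may lift $\Delta$ to the Galois group over $F$.

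For each $\gp\in T$ choose a prime $\gP$ of $B$ above it, with a Frobenius element $\sigma_\gP$ and a generator $\tau_\gP$ of inertia in $P$, and scale $\psi_\gp$ so that $\psi_\gp(\tau_\gP)=1$. If $\gp$ is passive, we choose the decomposition group over $F$ so that it contains $z$. Since $\Nm\gp\equiv1\bmod\ell$, both elements then commute with $z$. Transport these choices to the conjugates of $\gP$ by $\Delta$.

Let $\Gamma$ be the free pro-$\ell$ group on all the symbols $\tau_\gP$, permuted by $\Delta$. It maps onto $P$, with kernel $\Omega$, say. Lift the $\sigma_\gP$ to $\Gamma$. Class field theory identifies the Frattini quotient of $\Gamma$ with $\bigoplus(\cO_B/\gP)^*/\ell$, and the image of $\Omega$ in it with $U$. By Koch's theorem \cite[Ch.~11]{Koch}, our condition on $T$ implies that $H_2(P,\F_\ell)$ is generated by the local relations
\[
\rho_\gP=\sigma_\gP\tau_\gP\sigma_\gP^{-1}\tau_\gP^{-\Nm\gP}.
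\]
So the quotient of $\Omega/\Omega^\ell[\Omega,\Gamma]$ by the classes of the $\rho_\gP$ is $U$. These classes do not depend on the lifts, and for passive primes they are fixed by $z$. Choose $w_1,\dots,w_u\in\Omega$ mapping to $\eta_1,\dots,\eta_u$. The minus part of $\Omega/\Omega^\ell[\Omega,\Gamma]$ is then generated over $\Delta$ by the $w_i$ and the active $\rho_\gP$.

Let $\cO=\Z_\ell[\zeta]$, with $\zeta$ of order $\ell$, and put $\pi=\zeta-\zeta^{-1}$. We let $\delta\in\Delta$ act by $\zeta\mapsto\zeta^{\chi_E(\delta)}$. The eigenvalue of $s$ grades $\cO$, and all modules below, into an even and an odd part; $\pi$ is odd. Let $V$ be the minus part of the free $\cO$-module on the primes of $B$ above $\gf$. It has a basis $b_{\gq,\theta}$, with $\gq\mid\gf$ active and $\theta\in\{\chi,\chi'\}$, where $b_{\gq,\theta}$ is the $\theta$-component of the chosen prime $\gQ$ above $\gq$. Define the Fox derivative $\partial\colon\Gamma\to V$ by
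\[
\partial(gh)=\partial g+\zeta^{\psi(g)}\partial h,
\]
with $\partial\tau_\gP$ equal to the minus part of $\gP$ if $\gP\mid\gf$, and zero otherwise. This map commutes with $\Delta$.

Let $A$ be the $\ell$-class group of $N$, and put $C_\ell=\Gal(N/B)$. The Galois group $Q$ over $B$ of the maximal unramified $\ell$-extension of $N$ is obtained from $P$ by killing $\tau_\gP^\ell$ for $\gP\mid\gf$ and $\tau_\gP$ for all other $\gP$. In Crowell's exact sequence
\[
0\to A\to\Z_\ell[C_\ell]\otimes_Q I_Q\to I_{C_\ell}\to0,
\]
where $I$ denotes the augmentation ideal, the middle term is presented by the Fox derivatives of the relations of $Q$ (see \cite{Mor}). The last term has no minus part, and the norm of $C_\ell$ kills $A$ because $\ell$ is prime to the class number of $B$. Hence $A^-=V/\partial\Omega$.

We have $\partial\rho_\gP=0$ if $\gP\nmid\gf$. For an active $\gp\mid\gf$ we have $\partial\rho_\gP=(1-\zeta^{a_\gp})y_\gp$, where
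\[
y_\gp=\partial\sigma_\gP-c_\gp\,\partial\tau_\gP,\qquad c_\gp=\frac{\zeta^{\psi(\sigma_\gP)}-1}{\zeta^{a_\gp}-1}.
\]
By Nakayama's lemma, $\partial\Omega$ is generated by the homogeneous parts of the $\pi y_\gp$ and the $\partial w_i$.

Let $\Phi$ be the matrix whose rows are the homogeneous parts of the $y_\gp$ and the $\partial w_i$. Each active prime has two rows and two columns, and there are $2u$ \emph{unit rows}. The matrix is \emph{graded}: an entry is even if its row and column have the same parity, and odd otherwise. Let $\ker\Phi$ be the module of relations among the rows. For a graded free module $\Lambda$, let $\ex\Lambda$ be the number of even vectors minus the number of odd vectors in a homogeneous basis.

\begin{lemma}\label{quot}
If the unit rows are independent modulo $\pi$, then $h/h'=\ell^t$ with $t=-\frac12\ex(\ker\Phi)$.
\end{lemma}

\begin{proof}
The $\ell$-class groups of $K$ and $K'$ are isomorphic to the invariants of $s$ and $sz$ in $A$. So $t$ is the length of the even part of $A^-$ minus that of the odd part. A graded submodule with simple quotient is obtained by multiplying one vector of a homogeneous basis by $\pi$. By induction $t=\frac12(\ex V-\ex\partial\Omega)$, and $\ex V=0$.

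Let $\Lambda$ be the free module on the rows of $\Phi$, and let $\Lambda'$ be the submodule where the coefficients of all non-unit rows are divisible by $\pi$. Then $\Lambda'$ maps onto $\partial\Omega$, and $\ex\Lambda'=0$. By hypothesis $\Lambda'\cap\ker\Phi=\pi\ker\Phi$. Thus $\ex\partial\Omega=-\ex(\pi\ker\Phi)=\ex(\ker\Phi)$.
\end{proof}

In the next two sections we show that $\ker\Phi$ behaves as it would for a Haar random graded matrix.

\section*{The matrix modulo $\pi$}

The reduction $\bar\Phi$ of $\Phi$ modulo $\pi$ consists of two blocks $\bar\Phi^\chi$ and $\bar\Phi^{\chi'}$, each with $u$ more rows than columns. Let $\kappa$ and $\kappa'$ be the dimensions of their right kernels. The left kernels have dimensions $\kappa+u$ and $\kappa'+u$. Given bases of these four kernels, the coordinates at an active index form a \emph{pattern} in $\F_\ell^{2\kappa+2\kappa'+2u}$. Fix a set $J_1$ of $\nu$ high active indices and a set $J_2$ of $\nu$ low ones. Call $\bar\Phi$ \emph{generic} if every pattern occurs both in $J_1$ and in $J_2$.

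\begin{lemma}\label{redei}
The unit rows of $\bar\Phi$ are independent with probability $1-o(1)$. The pair $(\kappa,\kappa')$ has the same limit law as for two independent uniformly random $(n+u)\times n$ matrices over $\F_\ell$ with $n\to\infty$. The upper limit of the probability that $\bar\Phi$ is not generic tends to $0$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
Put $L=B(\zeta)$. For an active $\gq$, choose a prime $\tilde\gq$ of $L$ above $\gQ$, and write $[x,\gq]\in\F_\ell$ for the $\ell$th power residue symbol at $\tilde\gq$. We may assume that $\tau_\gQ$ corresponds to a residue with symbol $1$. For $x\in B^*/\ell$ put $x^\theta=\prod_\delta\delta(x)^{\theta(\delta)}$.

Let $\varpi_\gp\in B^*/\ell$ have divisor $\gP$. By Artin reciprocity we can choose the lift $\sigma_\gP$ so that its image in the Frattini quotient is given, away from $\gP$, by the residues of $\varpi_\gp$. The entries of $\bar\Phi^\theta$ are then $[\eta_i^\theta,\gq]$ in the unit rows and $[\varpi_\gp^\theta,\gq]$ for $\gp\ne\gq$. The diagonal entry at $\gp$ is a function of $\gp$ minus $\psi(\sigma_\gP)/a_\gp$. For active $\gq\neq\gp$ we have $\psi_\gq(\sigma_\gP)=[\varpi_\gp^{\chi_E},\gq]$.

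We normalize the $\varpi_\gp$ as follows. An automorphism that acts as $z$ on $B$ and inverts $\zeta$ centralizes the Galois group of $L(\sqrt[\ell]{U^-})/L$. By Chebotarev's theorem there is therefore a product $\gm_0$ of primes of $F$ outside $\cP$ such that $U^-$ injects into $(\cO_B/\gm_0)^*/\ell$. Choose a $\Delta$-stable complement of the image, and multiply $\varpi_\gp$ by a unit so that its residue lies in that complement. For each $\theta\ne1$, the map $\gP\mapsto[\varpi_\gp^\theta,\gq]$ now extends to a ray class character of $B$ modulo $\gq\gm_0$ that transforms by $\theta$. Any non-trivial combination of these three characters is ramified above $\gq$.

Call the unit rows, and the rows and columns of small primes, \emph{small}. A non-trivial combination of the small rows of one block is given, in the large columns, by a non-trivial Kummer character of $L$. A non-trivial combination of its small columns is given, in the large rows, by a non-trivial ray class character. In both cases the vanishing of an entry does not depend on the chosen prime of $L$.

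These characters have odd order, so they have no exceptional zero, and their conductors have norm below $\exp(\lambda^4)$. Each thus vanishes at a given high index with probability $1/\ell+o(1)$. There are only $\exp(O(\lambda^{1/4}))$ combinations. Put $J=J_1\cup J_2$. With probability $1-o(1)$ we conclude, for each block, that
\begin{equation}\label{nondeg}
\begin{gathered}
\text{the small rows are independent on the large columns outside $J$,}\\
\text{the small columns are independent on the large rows outside $J$.}
\end{gathered}
\end{equation}
This proves the first assertion.

Next fix the passive primes, and apply Lemma \ref{indep} to the active indices and the six symbols $[\varpi_\gp^\theta,\gq]$ and $[\varpi_\gq^\theta,\gp]$ with $\theta\ne1$. As a function of $\tilde\gq$, a combination of them is a Kummer character plus a character that comes from $B$. Each of the two is ramified above $\gp$ unless its coefficients vanish. They lie in different eigenspaces of $\Gal(L/B)$, so the ramification cannot cancel.

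We label $\gp$ by its symbols against the units and the small active primes, and by the part of its diagonal entries that does not involve the other large active primes. Condition on the labels, assuming \eqref{nondeg}, and on the symbols with $\theta=\chi_E$. The off-diagonal entries between large indices in the two blocks may then be taken uniform and independent, and all other entries are fixed.

Consider one block, with $n\gg\lambda$ large columns and $n_0\le\lambda^{1/4}$ small ones. By \eqref{nondeg}, independent null vectors remain independent on the large coordinates. Take $a$ column vectors and $b$ row vectors, each set independent on the large coordinates. We claim that they are all null vectors with probability
\begin{equation}\label{null}
\ll_{a,b}\ell^{-(a+b)n}.
\end{equation}
Indeed, they impose $(a+b)n-ab$ independent linear conditions on the $n^2$ large entries. The linear forms in the span of these conditions are matrices of rank at most $a+b$. The diagonal ones among them therefore form a space of dimension at most $a+b$, and fixing the diagonal costs at most that many conditions.

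There are $\ell^{a(n-u)}$ tuples of $a$ column vectors that are killed by the small rows. Such a tuple is killed by the large rows with probability exactly $\ell^{-an}$, unless a non-trivial combination has at most one non-zero large coordinate. There are $\ll n\ell^{n_0+(a-1)n}$ exceptional tuples, and by \eqref{null} the independent ones among them are negligible. The expected number of independent $a$-tuples in the right kernel thus tends to $\ell^{-au}$. These are the limiting moments for uniformly random matrices, and they determine the limit law \cite{Wood}. The two blocks are independent, so the second assertion follows.

Finally, by \eqref{nondeg}, prescribing the coordinates on $J$ divides the number of tuples that satisfy the small equations by $\ell^{(a+b)\#J}$. Fix $\kappa$ and $\kappa'$. By \eqref{null}, the probability that the kernels have bases with a given list of patterns on $J$ is at most a constant, independent of $\nu$, divided by the number of possible lists. As $\nu\to\infty$, almost all lists contain every pattern in both halves. Since $(\kappa,\kappa')$ has a limit law, this proves the last assertion.
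\end{proof}

\section*{Higher powers of $\pi$}

For each value of $\bar\Phi$ choose an invertible submatrix of maximal size, and write $\Phi$ in blocks $\Phi_{ij}$ so that $\Phi_{11}$ reduces to it. The matrix
\[
C=C(\Phi)=\Phi_{22}-\Phi_{21}\Phi_{11}^{-1}\Phi_{12}
\]
is graded and divisible by $\pi$. Its shape depends only on $(\kappa,\kappa')$, and $\ker C\cong\ker\Phi$ as graded modules.

\begin{lemma}\label{haar}
Given $(\kappa,\kappa')$, the matrix $C$ becomes equidistributed in the compact group of graded matrices of its shape that are divisible by $\pi$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a non-trivial character of this group. Let $d\ge1$ be the largest integer such that $\Psi$ is non-trivial on the matrices divisible by $\pi^d$, and let $(\alpha,\beta)$ be a position in which this happens. Put
\[
\mathbf w=\begin{pmatrix}-\Phi_{21}\Phi_{11}^{-1}&1\end{pmatrix},\qquad
\mathbf v=\begin{pmatrix}-\Phi_{11}^{-1}\Phi_{12}\\1\end{pmatrix},\qquad
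\mathbf g=\begin{pmatrix}\Phi_{11}^{-1}&0\\0&0\end{pmatrix}.
\]
Modulo $\pi$, the rows of $\mathbf w$ and the columns of $\mathbf v$ are homogeneous bases of the kernels of $\bar\Phi$. If $\bar\Phi$ is generic, there are $i\in J_1$ and $j\in J_2$ such that modulo $\pi$
\begin{equation}\label{pattern}
\begin{gathered}
\text{at $i$, all of $\mathbf v$ vanishes and exactly the row $\alpha$ of $\mathbf w$ is non-zero,}\\
\text{at $j$, exactly the column $\beta$ of $\mathbf v$ is non-zero.}
\end{gathered}
\end{equation}
By Lemma \ref{redei} it suffices to fix $i$, $j$ and any set $\mathcal S$ of matrices $\bar\Phi$ with the given $(\kappa,\kappa')$ that satisfy \eqref{pattern}, and to show that the mean of $\Psi(C)1_{\mathcal S}(\bar\Phi)$ tends to $0$.

We vary $\gp\in Y_i$, a prime $x_0\in Y_j$, and the primes $x_1,\dots,x_d$ at $d$ low passive indices. All other primes are fixed. For $g\in\Gamma$, the coefficient of $b_{\gq,\theta}$ in $\partial g$ is $\int\zeta^{\psi}\,d\mu_{g,\gq,\theta}$, where
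\[
\mu_{g,\gq,\theta}=\sum_{\delta\in\Delta}\theta(\delta)\frac{\partial g}{\partial\tau_{\delta\gQ}}\in\Z_\ell[[\Gamma]]
\]
is viewed as a measure on $\Gamma$. This measure does not depend on $\gf$.

For $1\le m\le d$, write the factor of $\zeta^\psi$ that belongs to $x_m$ as $1+(\zeta^{a_m\psi_{x_m}}-1)$, and multiply out. We obtain $\Phi=\sum_I\Phi_I$, summed over $I\subset\{1,\dots,d\}$, where the terms $c_\gq$ are put into $\Phi_\emptyset$. Apart from these terms, $\Phi_I$ does not depend on the passive variables outside $I$, and
\[
\Phi_I\equiv\pi^{|I|}L_I\pmod{\pi^{|I|+1}}
\]
for a matrix $L_I$ over $\F_\ell$. An entry of $L_I$ is zero if its parity is not that of $|I|$. Otherwise it is a fixed non-zero multiple of $\int\prod_{m\in I}\psi_{x_m}\,d\mu$, with the measure $\mu$ of that entry. So it depends only on the $x_m$ with $m\in I$ and on the primes of its row and column. With $\theta$ the parity of $\beta$, put
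\[
f_\gp(x_0,\dots,x_d)=\int\psi_{x_1}\cdots\psi_{x_d}\,d\mu_{\sigma_\gP,x_0,\theta}\in\F_\ell.
\]
We shall see that on suitable grids this is the only part of $\Psi(C)$ that involves all the variables at once, and that it behaves like a random function.

\smallskip
\emph{Grids.} Colour the tuple $(x_0,\dots,x_d)$ by two sets of data. The first consists of all entries of all $L_I$ outside the rows and columns of $\gp$. The second consists of all values $\psi_{\gq'}(\sigma_\gQ)$, where $\gq$ and $\gq'$ are prime factors of $\gf$ other than $\gp$. The colour does not depend on $\gp$, and there are $\exp(O(\lambda^2))$ colours.

Fix $\epsilon>0$ and a large integer $M$. A \emph{grid} is a set of tuples $Z_0\times\dots\times Z_d$ with all $\#Z_m=M$. By H\"older's inequality, randomly chosen $M$-tuples from the $d+1$ factors span a product inside a given set of density $\varrho$ with probability at least $\varrho^{M^{d+1}}$. A repetition has probability $O(\exp(-\lambda^3/2))$. So every set of density at least $\exp(-O(\lambda^2))$ contains a grid. Removing grids one at a time, we cover all but a proportion $\epsilon$ of the tuples by disjoint grids, each of a single colour. We fix one of them.

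\smallskip
\emph{The leading term.} Fix $\gp$ for the moment. Divide the grid into \emph{cells} according to the values of $\psi_{x_m}(\sigma_\gP)$ for $0\le m\le d$, the value of $\psi_\gp$ on the Frobenius element of $x_0$, and the entries that join $\gp$ and $x_0$ in the matrices $L_I$ with $|I|<d$. Each of these functions omits a variable. So the number of cells is bounded in terms of $d$ and $\ell$, and the indicator function of a cell is a product of functions that each omit a variable.

On a cell all $c_\gq$ are constant, and so is $\bar\Phi$. Suppose that $\bar\Phi\in\mathcal S$. Put $\Theta=\Phi-\Phi_\emptyset$, and now form $\mathbf w$, $\mathbf v$, $\mathbf g$ from $\Phi_\emptyset$. On the cell these depend only on $x_0$, and they are constant modulo $\pi$. We have
\[
C=C(\Phi_\emptyset)+\sum_{e\ge0}(-1)^e\,\mathbf w\,\Theta(\mathbf g\Theta)^e\,\mathbf v.
\]
Substitute $\Theta=\sum_{I\ne\emptyset}\Phi_I$ and work modulo $\pi^{d+1}$. Every term omits one of $x_1,\dots,x_d$, except for the terms
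\[
\pm\pi^d\,\mathbf wL_{I_0}\mathbf gL_{I_1}\cdots\mathbf gL_{I_e}\mathbf v
\]
in which $I_0,\dots,I_e$ is a partition of $\{1,\dots,d\}$.

In these terms, the entries outside the rows and columns of $\gp$ are constant, by the colouring. The other entries do not depend on $x_0$ unless they join $\gp$ and $x_0$, and if $e>0$ those are constant on the cell. So the only dependence on $x_0$ comes from the entries of $L_{\{1,\dots,d\}}$ that join $\gp$ and $x_0$. By \eqref{pattern} they contribute a non-zero constant times $\pi^df_\gp$ in position $(\alpha,\beta)$, and nothing else.

Hence $\Psi(C)1_{\mathcal S}(\bar\Phi)$ is, on the grid, a sum of $O_{d,\ell}(1)$ functions
\begin{equation}\label{corr}
\exp(2\pi\sqrt{-1}\,bf_\gp/\ell)\,g_0g_1\cdots g_d,
\end{equation}
where $b\in\F_\ell^*$, $|g_m|\le1$, and $g_m$ does not depend on $x_m$. (In this formula $\pi$ is the real number.)

Call a function $f$ from the grid to $\F_\ell$ \emph{structured} if some expression \eqref{corr} formed with $f$ has a mean of absolute value above $\epsilon$. By multilinearity, at the cost of a factor $4^{d+1}$ one need only test functions $g_m$ with values $0$ and $1$. There are $2^{(d+1)M^d}$ such tests. Hoeffding's inequality now shows that the proportion of structured functions is at most
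\begin{equation}\label{rare}
\exp\bigl(O(M^d)-cM^{d+1}\bigr),\qquad c=c(\epsilon,d)>0.
\end{equation}
It remains to prove that $f_\gp$ is rarely structured.

\smallskip
\emph{Varying $\gp$.} Let $\mathcal A$ be the quotient of $\F_\ell[t_x:x\in Z_1\cup\dots\cup Z_d]$ by all $t_xt_{x'}$ with $x$ and $x'$ in the same $Z_m$, including $x=x'$. Map $\Gamma$ to $\mathcal A^*$ by $g\mapsto\prod_x(1+t_x)^{\psi_x(g)}$. Together with the images in $\mathcal A$ of the $\mu_{g,x_0,\theta}$ for $x_0\in Z_0$, this defines a homomorphism
\[
\Gamma\to\mathcal A^{Z_0}\rtimes\mathcal A^*.
\]
Its image $\bar\Gamma$ contains $\mathcal A^{Z_0}$, as one sees from the images of the $\tau$'s. The coefficients of degree $d$ of an element of $\bar\Gamma$ form a function on the grid. All functions occur equally often, and $\sigma_\gP$ gives $f_\gp$.

The part of degree $d$ of $\mathcal A^{Z_0}$ is central and has index $\exp(O(M^d))$ in $\bar\Gamma$. This bounds the size of each conjugacy class.

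The image $\bar\Omega$ of $\Omega$ also has order $\exp(O(M^d))$. It is an $\mathcal A$-submodule of $\mathcal A^{Z_0}$, generated by $\dim U$ elements and by the local relations. Each of the former spans a submodule of dimension at most $(M+1)^d$. The local relations at primes outside the grid map to the identity, as their $\tau$'s do. The remaining $O(M)$ have no constant term, so each spans a submodule of dimension at most $(M+1)^d-M^d$.

It follows that a bound of the form \eqref{rare} holds for the proportion of elements of $\bar\Gamma/\bar\Omega$ that are conjugate to the image of a structured element. We choose $M$ so that this proportion is below $\epsilon$.

The group $\bar\Gamma/\bar\Omega$ belongs to an $\ell$-extension $B'/B$ of bounded degree, which is tame and ramified only at the primes of the grid. Thus $\log|\disc B'|\ll(\log X)^{1/4}$. As $B'/B$ is Galois of odd degree, a simple real zero of $\zeta_{B'}$ is a zero of $\zeta_B$ \cite[Theorem 3]{Sta}. The theorem of Lagarias and Odlyzko \cite{LO} therefore counts the primes of norm up to $x$ in each Frobenius class with error $O(x\exp(-c\sqrt{\log x}))$, once $\log x\gg(\log|\disc B'|)^2$. This applies in the high interval of $Y_i$. So $f_\gp$ is structured for a proportion $O(\epsilon)$ of the primes $\gp\in Y_i$, and our mean is $O(\epsilon)$ for large $X$.
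\end{proof}

\section*{The density}

The function $\ex(\ker C)$ is locally constant on the matrices of full rank, which form an open set of full measure. For a Haar random graded matrix $\Phi$, the matrix $C$ is Haar distributed given $\bar\Phi$. By Lemmas \ref{redei} and \ref{haar}, the limit law of $\ex(\ker\Phi)$ in our family is therefore the limit, as $n\to\infty$, of its law for a Haar random graded matrix with $n+u$ rows and $n$ columns of each parity.

We compute this by imposing the columns one at a time. Suppose that the current kernel has $a$ basis vectors with the parity of the next column and $b$ with the other parity. The values of the column on them are independent and Haar distributed, in the even part of $\cO$ for the first kind and in $\pi$ times the even part for the second. The kernel loses a vector on which the value has least valuation. This vector is of the first kind with probability $(1-q^a)/(1-q^{a+b})$. By induction, $n$ columns of one parity remove exactly $j$ vectors of the other parity with probability
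\[
q^{j(a-n+j)}\binom a{n-j}_q\binom bj_q\Big/\binom{a+b}n_q,
\qquad\text{where }\binom aj_q=\frac{(q)_a}{(q)_j(q)_{a-j}}.
\]

Impose the even columns first, with $a=b=n+u$. They remove $j$ odd vectors with a probability that tends to
\[
\frac{q^{j(u+j)}(q)_\infty}{(q)_j(q)_{u+j}}.
\]
For the odd columns we then have $a=n+u-j$ and $b=u+j$. They remove $i$ even vectors with a probability that tends to
\[
q^{i(u+i-j)}\frac{(q)_{u+j}\,(q)_{2u}}{(q)_i\,(q)_{u+j-i}\,(q)_{u+i-j}}.
\]
There remain $u+j-i$ even vectors and $u+i-j$ odd ones, so Lemma \ref{quot} gives $t=i-j$. Multiplying the two probabilities and summing over $i-j=t$ completes the proof of Theorem 2.

\end{document}
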